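\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{A short proof of rigidity near de la Llave examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gogolev and Leguil proved that generic Anosov diffeomorphisms near de la Llave's examples on $\T^4$ are deformation rigid and locally rigid. We give a short proof: two isospectral maps have strong holonomies that differ by a translation, and this translation vanishes as soon as two periodic points on one center torus have different weak exponents. The argument yields global rigidity on a $C^1$-open and $C^\infty$-dense set, also among volume-preserving maps.
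\end{abstract}

\maketitle

\section{Introduction}

This note concerns the smooth classification of Anosov diffeomorphisms of the four-torus. Let $F$ and $G$ be Anosov diffeomorphisms and let $h$ be a \emph{conjugacy}, that is, a homeomorphism with $h\circ F=G\circ h$. Structural stability provides such an $h$ when $G$ is $C^1$-close to $F$, or is joined to $F$ by a path of Anosov diffeomorphisms. We call $F$ and $G$ \emph{isospectral} (via $h$) if $DF^n(p)$ and $DG^n(h(p))$ have the same eigenvalues whenever $F^n(p)=p$. This is necessary for $h$ to be a $C^1$ diffeomorphism. On $\T^2$ it is also sufficient, by work of Marco--Moriy\'on and de la Llave~\cite{MM,dlL}.

Below, $C^{1+\mathrm H}$ stands for $C^1$ with H\"older differential.

\begin{definition}
An Anosov diffeomorphism $F$ is \emph{$C^2$-locally rigid} if the structural stability conjugacy is a $C^{1+\mathrm H}$ diffeomorphism for every isospectral $G$ in some $C^2$ neighborhood of $F$. It is \emph{$C^2$-deformation rigid} if the same holds for every member of every $C^2$-continuous path of isospectral Anosov diffeomorphisms starting at $F$.
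\end{definition}

\subsection{de la Llave examples}
Take hyperbolic matrices $A,B\in\mathrm{SL}(2,\Z)$ with eigenvalues $\lambda^{\pm1}$ and $\mu^{\pm1}$, where $0<\lambda<\mu<1$, and a smooth map $\varphi\colon\T^2\to\T^2$. The associated \emph{de la Llave diffeomorphism} is
$$
L_\varphi(x,y)=(Ax,\,By+\varphi(x)),\qquad (x,y)\in\T^2\times\T^2.
$$
Homotopic choices of $\varphi$ give isospectral Anosov diffeomorphisms, but the conjugacy between them is in general not Lipschitz~\cite{dlL}. So these maps are rigid in neither sense.

Every $F$ that is $C^1$-close to $L_\varphi$ preserves a splitting $E^{ss}_F\oplus E^{ws}_F\oplus E^{wu}_F\oplus E^{uu}_F$ into strong stable, weak stable, weak unstable and strong unstable lines. The vertical tori $\{x\}\times\T^2$ persist as the \emph{center tori} of $F$. These facts are recalled in Section~\ref{sec_prep}.

\subsection{Deformation, perturbative and global rigidity}
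Our purpose is to give a simple proof of the following result.

\begin{theoalph}[Gogolev--Leguil {\cite[Theorems A and B]{GL}}]\label{thmA}
Every de la Llave diffeomorphism has a $C^1$ neighborhood containing a $C^2$-open and $C^\infty$-dense set, all of whose elements are both $C^2$-deformation rigid and $C^2$-locally rigid.
\end{theoalph}

The generic condition that we use involves only Lyapunov exponents of periodic points:
\begin{itemize}
\item[(U)] some center torus contains two periodic points with different exponents along $E^{wu}_F$;
\item[(S)] some center torus contains two periodic points with different exponents along $E^{ws}_F$.
\end{itemize}
Theorem~\ref{thmA} is a special case of the next statement, in which $G$ need not be close to $F$.

\begin{theoalph}\label{thmB}
Every de la Llave diffeomorphism has a $C^1$ neighborhood $\cU\subset\mathrm{Diff}^\infty(\T^4)$ such that the set $\cV$ of all $F\in\cU$ satisfying \textup{(U)} and \textup{(S)} has the following properties.
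\begin{enumerate}
\item $\cV$ is $C^1$-open and $C^\infty$-dense in $\cU$. This remains true within the diffeomorphisms that preserve a given smooth volume.
\item If $F\in\cV$ and a $C^2$ Anosov diffeomorphism $G$ is isospectral to $F$ via $h$, then $h$ is a $C^{1+\mathrm H}$ diffeomorphism.
\end{enumerate}
\end{theoalph}

\begin{remark}
Theorem~\ref{thmB} answers the volume-preserving question (Q2) of~\cite{GL}. It also answers the global question (Q1), with our set $\cV$ in place of the one constructed there. We do not address the Jacobian question (Q3) or the conjecture stated in that paper. The proof of item~(2) uses only that $F$ is $C^2$.
\end{remark}

The difficulty is to show that $h$ preserves the strong foliations. In~\cite{GL} this is done by passing to five-dimensional suspension flows, linearizing at a non-resonant periodic orbit, expanding the periods of a sequence of shadowing orbits, and making the leading coefficient non-zero by a perturbation. We replace all of this by the following argument.
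\begin{enumerate}
\item The conjugacy preserves the weak unstable foliation and is $C^1$ along it.
\item Move from the weak unstable leaf of a periodic point $p$ to another weak leaf along $W^{uu}_F$, and return along $h^{-1}(W^{uu}_G)$. The resulting map $T$ is a translation in the linearizing coordinate of the leaf, and it moves points by a bounded Riemannian distance.
\item The leaf accumulates on any other periodic point $q$ of the same center torus. If $q$ has a larger weak unstable exponent than $p$, then some arcs of bounded Riemannian length are arbitrarily short in the linearizing coordinate. Hence $T$ is the identity.
\end{enumerate}

The closest earlier argument is that of Gogolev and Guysinsky on $\T^3$. Step~(1), the affine structure on weak leaves, and its use to compare the two strong holonomies come from~\cite[Section~4]{GG}. In their setting the weak leaves are dense, which fails here. Gogolev~\cite[Theorem~D]{Go} described the strong leaves as graphs over the linear model, as we do in Lemma~\ref{lem_fol}, and proved near the product automorphism that matching of these graphs gives smoothness. We reprove what we need from these two papers. To our knowledge, step~(3) and conditions (U), (S) are new. As in~\cite{GL}, a theorem of DeWitt and Gogolev~\cite{DG} supplies the invariant splitting of $G$ when $G\notin\cU$; it is not needed for local rigidity. No result of~\cite{GL} is used.

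\section{Preparations and structure of the proof}\label{sec_prep}

We use the following classical facts about $C^2$ Anosov diffeomorphisms of tori.
\begin{itemize}
\item[(F1)] Such a map is conjugate to its linear part, hence transitive. Conjugacies between such maps are H\"older~\cite[Theorems 18.6.1 and 19.1.2]{KH}.
\item[(F2)] A H\"older function with zero sum over each periodic orbit of $F$ equals $u\circ F-u$ for a H\"older function $u$ (the Livshits theorem~\cite[Theorem 19.2.1]{KH}).
\item[(F3)] The bundles of a dominated splitting are H\"older. A strong unstable bundle integrates uniquely to an absolutely continuous foliation~\cite{HPS,BP}.
\item[(F4)] Lebesgue almost every point has a dense forward orbit, since it equidistributes to the SRB measure, which has full support~\cite[Chapter~4]{Bo}.
\end{itemize}

Put $\chi^{uu}=-\chi^{ss}=-\log\lambda$ and $\chi^{wu}=-\chi^{ws}=-\log\mu$. Fix $\eps>0$ so small that the four intervals $[\chi^*-\eps,\chi^*+\eps]$ are disjoint and miss $0$, and that Lemma~\ref{lem_dom} applies. Rescaling the $y$ direction makes $DL_\varphi$ uniformly as close as we like to $\mathrm{diag}(A,B)$. So the cone criterion gives a $C^1$ neighborhood $\cU$ of $L_\varphi$ in which every $F$ has an invariant splitting into four lines $E^*_F$ with
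\begin{equation}\label{rates}
C^{-1}e^{n(\chi^*-\eps)}\le\|DF^n|_{E_F^*}\|\le Ce^{n(\chi^*+\eps)},\qquad n\ge0,\quad *\in\{ss,ws,wu,uu\}.
\end{equation}

From now on $F\in\cU$, the $C^2$ Anosov diffeomorphism $G$ is isospectral to $F$ via $h$, and $f$ denotes either $F$ or $G$. The map $G$ also has a dominated splitting into four lines $E^*_G$. This is clear if $G\in\cU$, and is Lemma~\ref{lem_dom} in general. The functions $a_f^*=\log\|Df|_{E^*_f}\|$ are H\"older. Domination orders the eigenvalues at each periodic point, so $a^*_F$ and $a^*_G\circ h$ have the same periodic sums. By (F2) there are H\"older functions $u^*$ with
\begin{equation}\label{livshits}
a^*_G\circ h=a^*_F+u^*\circ F-u^*.
\end{equation}
In particular $G$ satisfies~\eqref{rates} too, with another constant $C$.

We state everything for the unstable directions. The stable versions follow by passing to inverses.

\subsection{Linear coordinates}
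The linear part of $L_\varphi$ is $L(x,y)=(Ax,By+Nx)$, with $N$ an integer matrix. Let $w$, $v$, $v'$ be eigenvectors of $L$ for $\lambda^{-1}$, $\mu^{-1}$, $\mu$. The vectors $v,v'$ span the vertical plane, and each spans a line that is dense in $\{0\}\times\T^2$. Choose a conjugacy $h_F$ with $h_F\circ L=F\circ h_F$, and set $h_G=h\circ h_F$. The center tori of $F$ are the sets $h_F(\{x\}\times\T^2)$.

A \emph{weak} (resp.\ \emph{strong}) \emph{arc} is a non-degenerate compact piece of an integral curve of $E_f^{wu}$ (resp.\ $E^{uu}_f$). We write $|I|$ for the length of an arc $I$. Since the line fields are continuous, the ratio of $|I|$ to the distance between the endpoints of $I$ tends to $1$ uniformly as $|I|\to0$. For a weak arc $I$ and a strong arc $J$, the bounds~\eqref{rates} give, as $n\to+\infty$,
\begin{equation}\label{arcs}
|f^{-n}I|\to0,\qquad |f^{-n}J|=o(|f^{-n}I|),\qquad |f^nI|=o(\lambda^{-n}).
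\end{equation}

\begin{lemma}\label{lem_fol}
\textup{(a)} The line field $E^{wu}_f$ is uniquely integrable, with leaves $W^{wu}_f(h_f(z))=h_f(z+\R v)$. For each $K$, the arcs $h_f(z+[0,K]v)$ have uniformly bounded length.

\textup{(b)} There is a continuous function $\psi_f\colon\T^4\times\R\to\R$ such that
$$
W^{uu}_f(h_f(z))=\{h_f(z+tw+\psi_f(z,t)v):t\in\R\}.
$$
\end{lemma}

\begin{proof}
We work with lifts to $\R^4$, where $h_f^{\pm1}$ are uniformly continuous. Let $I$ be a weak or strong arc from $h_f(z)$ to $h_f(z')$. Since $|f^{-n}I|\to0$, we have $L^{-n}(z'-z)\to0$, so $z'-z=tw+sv$ for some $t,s\in\R$. Fix $r>0$ so that the endpoints of every arc of length $r'\le r$ are at least $r'/2$ apart.

(a) If $I$ is weak, then $\|L^n(z'-z)\|\le C(1+|f^nI|)=o(\lambda^{-n})$, so $t=0$. Moreover $s\ne0$ if $|I|\le r$, and $|s|$ is bounded below by a positive constant if $|I|=r$. By Peano's theorem, a complete integral curve passes through $h_f(z)$. Along any such curve $s$ is locally injective, hence monotone, and changes by a definite amount over each arc of length $r$. So the curve is all of $h_f(z+\R v)$, and the length bound follows.

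(b) Let $I$ be strong with $|I|\le r$. Then $t\neq0$. Otherwise, by (a), a weak arc $I'$ would have the same endpoints as $I$, giving $|f^{-n}I'|\sim|f^{-n}I|$, contrary to~\eqref{arcs}. By compactness, $|t|$ is bounded below by a positive constant when $|I|=r$. As in (a), the coordinate $t$ maps each strong leaf homeomorphically onto $\R$, so the leaf is a graph. The function $\psi_f$ is continuous because strong leaves depend continuously on the base point.
\end{proof}

Thus $h(W^{wu}_F)=W^{wu}_G$, and $h(W^{uu}_F)=W^{uu}_G$ if and only if $\psi_F=\psi_G$. The center tori are the closures of the weak leaves, so they do not depend on the choice of $h_F$.

\subsection{Smoothness along one-dimensional leaves}
The next lemma is proved by the blow-up argument of~\cite[Sections 4.2--4.3]{GG}. The center tori let us skip the construction of an invariant measure carried out there.

\begin{lemma}\label{lem_smooth}
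Let $*\in\{wu,uu\}$ and suppose that $h(W^*_F)=W^*_G$. Then $h$ is $C^1$ along $W^*_F$, and its leafwise derivative has norm $ce^{u^*}$ for a constant $c>0$.
\end{lemma}

\begin{proof}
For an arc $I$ of $W^*_F$, let $\ell(I)$ be the integral of $e^{u^*}$ over $I$ with respect to length, and put $R(I)=|hI|/\ell(I)$. This is a positive continuous function of the arc. Write $a=a^*_G\circ h$ and $S_n=\sum_{k=0}^{n-1}a\circ F^k$. By~\eqref{livshits} and the mean value theorem, there are $x_1,x_2\in I$ with
$$
\ell(F^nI)=e^{S_n(x_1)}\ell(I),\qquad |hF^nI|=e^{S_n(x_2)}|hI|.
$$
The function $a$ is H\"older, with some exponent $\theta$, and $F^{-1}$ contracts arcs exponentially. So $S_n$ oscillates on $I$ by at most $C|F^nI|^\theta$, and
\begin{equation}\label{distortion}
|\log R(F^nI)-\log R(I)|\le C|F^nI|^\theta,\qquad n\ge0.
\end{equation}
Every arc of length at most $1$ has a forward iterate of length between $1$ and $\max\|DF\|$, and such arcs form a compact set. Hence $\log R$ is bounded on short arcs. So $h$ is bi-Lipschitz along leaves, and has a non-zero leafwise derivative at almost every point of every leaf.

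We can choose such a point $x$ so that the leaves through its $\omega$-limit set $\omega(x)$ have dense union. For $*=uu$, use (F4) and absolute continuity to get $\omega(x)=\T^4$. For $*=wu$, take $x$ in a center torus $h_F(\{b\}\times\T^2)$, where $b$ has a dense forward $A$-orbit. Then $\omega(x)$ meets every center torus, and each weak leaf is dense in its center torus.

Let $c>0$ be the limit of $R(I)$ as $I\ni x$ shrinks to $x$. Suppose that $F^{n_k}x\to y$ with $n_k\to\infty$. Let $J$ be an arc in the leaf of $y$, and let $J'$ be an arc containing $J$ and $y$. Choose arcs $J_k\subset J'_k$ converging to $J\subset J'$, with $F^{n_k}x\in J_k'$. The arcs $F^{-n_k}J'_k$ contain $x$ and shrink to it. By the bound on the oscillation of $S_n$, the subarcs $F^{-n_k}J_k$ fill a proportion of them that stays bounded below. Differentiability at $x$ therefore gives $R(F^{-n_k}J_k)\to c$, and~\eqref{distortion} yields
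$$
|\log R(J)-\log c|\le C|J|^\theta.
$$
By the choice of $x$ and the continuity of $R$, this holds for every arc $J$. Letting $J$ shrink to a point proves the lemma.
\end{proof}

\subsection{Reduction to the matching of strong foliations}
The main step is the following proposition, which is proved in Section~\ref{sec_proof}.

\begin{proposition}\label{prop_main}
If $F$ satisfies \textup{(U)}, then $h(W^{uu}_F)=W^{uu}_G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmB} assuming Proposition~\ref{prop_main}]
(1) Let $F'$ be $C^1$-close to $F$, and let $k$ be the conjugacy close to the identity with $k\circ F=F'\circ k$. We may take $h_{F'}=k\circ h_F$, so $k$ sends center tori to center tori. The exponents of $k(p)$, for a given periodic point $p$, vary continuously with $F'$. Hence $\cV$ is $C^1$-open.

For density, pick periodic points $p,q$ on different orbits in the invariant torus $h_F(\{0\}\times\T^2)$. Take a small ball around $p$ that contains no other point of these two orbits. Let $\phi_\tau$ be the flow of a smooth vector field supported in this ball, vanishing at $p$, with linear part $\mathrm{diag}(0,-1,1,0)$ in the invariant splitting at $p$. This linear part has zero trace, so the flow can be chosen to preserve a given smooth volume. The two orbits are also orbits of $F\circ\phi_\tau$. So for small $\tau$ the conjugacy $k$ fixes them, and $p,q$ still share a center torus. The weak eigenvalues at $p$ are multiplied by $e^{\mp\tau}$, while those at $q$ do not change. Thus $F\circ\phi_\tau\in\cV$ for all small $\tau\ne0$.

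(2) By Lemma~\ref{lem_fol}, Proposition~\ref{prop_main} and their stable versions, $h$ preserves all four foliations. Let $X^*$ be local unit vector fields spanning the lines $E^*_F$. By Lemma~\ref{lem_smooth} and its stable version, the derivatives $Y^*=\partial_{X^*}h$ exist, are H\"older, and span the lines $E^*_G\circ h$. By local product structure and Lemma~\ref{lem_fol}, a point $x$ is joined to any nearby point $x'$ by four consecutive arcs, one in each foliation, whose signed lengths $r=(r_*)$ tend to $0$ as $x'\to x$. Integrating along these arcs gives
$$
x'-x=\sum_*r_*X^*(x)+o(\|r\|),\qquad h(x')-h(x)=\sum_*r_*Y^*(x)+o(\|r\|).
$$
The first formula shows that $\|r\|=O(\|x'-x\|)$. So $h$ is differentiable at $x$, with $Dh(x)X^*(x)=Y^*(x)$. This differential is invertible and H\"older in $x$.
\end{proof}

\section{The proof}\label{sec_proof}

We now prove Proposition~\ref{prop_main}. Let $p,q$ be the points given by (U), labeled so that $q$ has the larger weak unstable exponent. Passing to a common iterate of $F$, $G$ and $L$ changes neither the foliations nor the conjugacies, so we may assume that $p$ and $q$ are fixed. Write $a=a^{wu}_F$ and $\nu=e^{a(p)}$. Then $\nu<e^{a(q)}$, and $\nu$ is also the modulus of the weak unstable eigenvalue of $G$ at $h(p)$.

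\subsection{A length preserved by both strong holonomies}
For a weak arc $I\subset W^u_F(p)$, define
\begin{equation}\label{def_m}
m_F(I)=\lim_{n\to\infty}\nu^n|F^{-n}I|=\int_I\rho,\qquad\text{where}\quad \rho(x)=\prod_{k\ge1}\nu e^{-a(F^{-k}x)}.
\end{equation}
Since $a$ is H\"older and $F^{-k}x\to p$ exponentially, the product converges uniformly on $I$ to a positive continuous function. Define $m_G$ on weak arcs of $W^u_G(h(p))$ in the same way.

\begin{lemma}\label{lem_inv}
\textup{(a)} There is a constant $\kappa>0$ such that $m_G(hI)=\kappa\, m_F(I)$ for all weak arcs $I\subset W^u_F(p)$.

\textup{(b)} Suppose that $m_f$ is defined on the weak arcs $I$ and $I'$, and that strong arcs of $f$ join the endpoints of $I$ to the respective endpoints of $I'$. Then $m_f(I)=m_f(I')$.
\end{lemma}

\begin{proof}
(a) The arcs $F^{-n}I$ converge to $p$. By Lemma~\ref{lem_smooth}, $|G^{-n}hI|=|hF^{-n}I|\sim\kappa|F^{-n}I|$, where $\kappa$ is the norm of the derivative of $h$ along $W^{wu}_F$ at $p$.

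(b) Apply $f^{-n}$ to the quadrilateral. The endpoints of its two weak sides are at distances asymptotic to $m_f(I)\nu^{-n}$ and $m_f(I')\nu^{-n}$. By~\eqref{arcs}, its strong sides have length $o(\nu^{-n})$. The triangle inequality gives the claim.
\end{proof}

\subsection{Degeneration of this length near the second fixed point}
This is the only place where (U) is used.

\begin{lemma}\label{lem_small}
There are points $x_n\in W^{wu}_F(p)$ such that $m_F(I_n)\to0$ for any weak arcs $I_n\ni x_n$ of bounded length.
\end{lemma}

\begin{proof}
The points $h_F^{-1}(p)$ and $h_F^{-1}(q)$ lie on one vertical torus, so the lines $h_F^{-1}(p)+\R v$ and $h_F^{-1}(q)+\R v'$ meet. This gives $x_0\in W^{wu}_F(p)$ such that $x_n=F^nx_0$ converges to $q$. By~\eqref{def_m},
$$
\frac{\rho(x_{n+1})}{\rho(x_n)}=\nu e^{-a(x_n)}\longrightarrow\nu e^{-a(q)}<1,
$$
so $\rho(x_n)\to0$. Since $a$ is H\"older, with some exponent $\theta$, the oscillation of $\log\rho$ on $I_n$ is at most $C\sum_{k\ge1}|F^{-k}I_n|^\theta$, which is bounded. Hence $m_F(I_n)=O(\rho(x_n))$.
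\end{proof}

\subsection{The two holonomies coincide}
Let $z=h_F^{-1}(p)$. Parametrize $W^u_F(p)$ and $W^u_G(h(p))$ by
$$
(t,s)\mapsto h_f(z+tw+sv),\qquad f=F,G.
$$
In these coordinates $h$ is the identity and the weak leaves are the lines $\{t\}\times\R$. Fix $t$. By Lemma~\ref{lem_fol}(b), the strong holonomy of $f$ from $\{0\}\times\R$ to $\{t\}\times\R$ is
$$
P_f(s)=s+\psi_f(z+sv,t).
$$
This map is continuous, and it is injective because each strong leaf meets $\{0\}\times\R$ once. It is at bounded distance from the identity, because $\psi_f(\cdot,t)$ is continuous on the compact torus. So $P_f$ is an increasing homeomorphism of $\R$, and $T=P_G^{-1}\circ P_F$ is an increasing homeomorphism with $\sup_s|T(s)-s|<\infty$.

By Lemma~\ref{lem_inv}, both $P_F$ and $P_G$ preserve $m_F$, and hence so does $T$. Let $M(s)$ be the signed $m_F$-length of the arc from $(0,0)$ to $(0,s)$. Then $M(T(s))-M(T(0))=M(s)$, so
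$$
M(T(s))-M(s)\quad\text{does not depend on } s.
$$
On the other hand, the arcs from $(0,s)$ to $(0,T(s))$ have bounded Riemannian length, by Lemma~\ref{lem_fol}(a). Taking for $(0,s)$ the points $x_n$ of Lemma~\ref{lem_small}, we see that this constant is $0$. Since $M$ is strictly increasing, $T=\mathrm{id}$.

Thus $P_F=P_G$ for every $t$. In other words, $h$ maps each strong leaf through $W^{wu}_F(p)$ onto a strong leaf of $G$. These leaves fill $W^u_F(p)$, because each $P_F$ is onto. So $\psi_F(z',\cdot)=\psi_G(z',\cdot)$ for all $z'$ in the unstable leaf $z+\R w+\R v$ of $L$. This leaf is dense in $\T^4$, so $\psi_F=\psi_G$ by continuity. This proves Proposition~\ref{prop_main}, and with it Theorems~\ref{thmB} and~\ref{thmA}.\qed

\begin{remark}
For $F=L_\varphi$ we have $\rho\equiv1$ and Lemma~\ref{lem_small} fails. Then $T$ can be a non-trivial translation, which is what happens in de la Llave's examples.
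\end{remark}

\appendix
\section{The dominated splitting of an isospectral map outside the neighborhood}

Here we check that the theorem of DeWitt and Gogolev applies with an $\eps$ that does not depend on $G$. We use three published results.
\begin{itemize}
\item \cite[Theorem 1.3]{DG}: Fix a transitive two-sided subshift of finite type $\Sigma$, with the metric $d(\omega,\omega')=e^{-\min\{|j|:\,\omega_j\ne\omega'_j\}}$, numbers $\chi_1>\dots>\chi_d$, and $\beta\in(0,1)$. There is $\delta>0$ with the following property. If the ordered exponents of a $\beta$-H\"older $\mathrm{GL}(d,\R)$ cocycle over $\Sigma$ are within $\delta$ of $\chi_1,\dots,\chi_d$ at every periodic point, then the cocycle has a dominated splitting of each index $1,\dots,d-1$.
\item \cite[Theorem 1.3]{Ka}: If all periodic exponents of a H\"older linear cocycle over a transitive Anosov diffeomorphism are at most $\chi$, then its $n$-th iterate has norm $O(e^{n\chi'})$ for every $\chi'>\chi$.
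\item \cite[Theorem A]{BG}: A continuous linear cocycle over a homeomorphism of a compact space has a dominated splitting of index $k$ if and only if the ratio of the $(k+1)$-st to the $k$-th singular value of its iterates decays uniformly exponentially.
\end{itemize}

\begin{lemma}\label{lem_dom}
The following holds if $\eps$ is small enough in terms of $L$. Let $G$ be a $C^2$ Anosov diffeomorphism conjugate to $L$, whose ordered exponents at each periodic point are within $\eps$ of $\chi^{ss},\chi^{ws},\chi^{wu},\chi^{uu}$. Then $G$ has a dominated splitting into four lines.
\end{lemma}

\begin{proof}
Fix a Markov coding $\Pi\colon\Sigma\to\T^4$ of $L$. Put $\beta=\frac12\min(1,|\log\mu|)$, let $\delta$ be given by~\cite{DG}, and take $\eps<\min(\delta,\beta)$. By~\cite{Ka}, the norms of $DG^n|_{E^s_G}$ and $DG^{-n}|_{E^u_G}$ are $O(e^{-\beta n})$.

Let $h_G\circ L=G\circ h_G$ and $\Pi_G=h_G\circ\Pi$. Suppose that $\omega,\omega'\in\Sigma$ agree on $[-n,n]$. Since $\Pi_G$ is uniformly continuous, the $G$-orbits of $\Pi_G(\omega)$ and $\Pi_G(\omega')$ stay within the scale of local product structure for times $|j|\le n-n_0$, where $n_0$ depends only on $\Pi_G$. So these two points are at distance $O(e^{-\beta n})$. As $DG$ is Lipschitz, the cocycle $DG\circ\Pi_G$ is $\beta$-H\"older. By~\cite{DG} it has dominated splittings of indices $1,2,3$. Since $\Pi_G$ is onto, the criterion of~\cite{BG} shows that $DG$ has them too. Intersecting their bundles gives the four lines.
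\end{proof}

\begin{thebibliography}{HPS}

\bibitem[BG]{BG} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. \textbf{263} (2009), 221--231.

\bibitem[Bo]{Bo} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[BP]{BP} M.~Brin and Ya.~Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 170--212.

\bibitem[DG]{DG} J.~DeWitt and A.~Gogolev, \emph{Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2309.07323.

\bibitem[Go]{Go} A.~Gogolev, \emph{Smooth conjugacy of Anosov diffeomorphisms on higher-dimensional tori}, J. Mod. Dyn. \textbf{2} (2008), 645--700.

\bibitem[GG]{GG} A.~Gogolev and M.~Guysinsky, \emph{$C^1$-differentiable conjugacy of Anosov diffeomorphisms on three dimensional torus}, Discrete Contin. Dyn. Syst. \textbf{22} (2008), 183--200.

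\bibitem[GL]{GL} A.~Gogolev and M.~Leguil, \emph{Deformation and perturbative rigidity near de la Llave examples}, arXiv:2601.08593 (2026).

\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Ka]{Ka} B.~Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. (2) \textbf{173} (2011), 1025--1042.

\bibitem[KH]{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[dlL]{dlL} R.~de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. \textbf{150} (1992), 289--320.

\bibitem[MM]{MM} J.~M.~Marco and R.~Moriy\'on, \emph{Invariants for smooth conjugacy of hyperbolic dynamical systems I}, Comm. Math. Phys. \textbf{109} (1987), 681--689.

\end{thebibliography}

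\end{document}
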